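\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The Picard theorem for quasiregular values]{A necessary and sufficient condition in the Picard theorem for quasiregular values}
\author{Claude}
\date{Autonomous unpublished manuscript}

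\begin{abstract}
We characterize the weights $\Sigma$ for which Rickman's Picard theorem holds for $(K,\Sigma)$-quasiregular values. It holds for all $K$ if and only if certain Wolff potentials of $\Sigma$ are bounded. Such weights need not be integrable, and the optimal rearrangement invariant assumption is $\Sigma^{1/n}\in L^{n,1}$.
\end{abstract}

\maketitle

\section{Introduction}

Quasiregular maps carry much of the geometry of holomorphic functions over to dimensions $n\ge2$. A continuous map $f\in W^{1,n}_\loc(\Omega,\R^n)$ on a domain $\Omega\subset\R^n$ is \emph{$K$-quasiregular} if $|Df|^n\le KJ_f$ almost everywhere, where $|Df|$ is the operator norm and $J_f=\det Df$. For these maps, Rickman \cite{Ri80} proved the following form of Picard's theorem.

\begin{thm}[Rickman]\label{thm:R}
For $n\ge2$ and $K\ge1$, there is an integer $q$ such that every non-constant $K$-quasiregular map $\R^n\to\R^n$ omits fewer than $q$ points.
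\end{thm}

We write $q(n,K)$ for the least such integer. Kangasniemi and Onninen \cite{KO} discovered that the distortion inequality is only needed near the omitted points. A map $f\in W^{1,n}_\loc(\Omega,\R^n)$ has a \emph{$(K,\Sigma)$-quasiregular value at $y_0$} if
\begin{equation}\label{eq:qrv}
|Df|^n\le KJ_f+|f-y_0|^n\Sigma\quad\text{a.e.}
\end{equation}
The weight $\Sigma$ is always non-negative, and the definition in \cite{KO} includes the assumption $\Sigma\in L^{1+\eps}_\loc$. The main theorem of \cite{KO} states that if $\Sigma\in L^{1+\eps}(\R^n)\cap L^{1-\eps}(\R^n)$, then the number of $(K,\Sigma)$-quasiregular values of a continuous entire map $f$ in $\partial f(\R^n)$ is bounded in terms of $n$ and $K$. Neither exponent can be replaced by $1$, and the authors predicted a refinement on the logarithmic scale.

In this article, we find the exact condition on $\Sigma$. For $0<p<1$, let
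\[
\bW_p\Sigma(x)=\int_0^\infty\biggl(\fint_{B(x,r)}\Sigma^p\biggr)^{\frac1{np}}dr.
\]
Up to a constant factor, this is a Wolff potential of $\Sigma^p$. It increases with $p$, and $\bW_{1/n}\Sigma$ is a multiple of the Riesz potential $\int\Sigma^{1/n}(y)|x-y|^{1-n}\,dy$.

\begin{thm}\label{thm:main}
Let $n\ge2$, and let $\Sigma\in L^{1+\eps}_\loc(\R^n)$ for some $\eps>0$. Then the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The potential $\bW_p\Sigma$ is bounded for each $p\in(0,1)$.
\item For each $K\ge1$, every non-constant continuous $f\in W^{1,n}_\loc(\R^n,\R^n)$ has fewer than $q(n,K)$ $(K,\Sigma)$-quasiregular values in $\partial f(\R^n)$.
\item For each $K\ge1$, every continuous $f\in W^{1,n}_\loc(\R^n,\R^n)$ has only finitely many $(K,\Sigma)$-quasiregular values in $\partial f(\R^n)$.
\end{enumerate}
\end{thm}

The bound in (ii) is optimal for every $\Sigma$, as quasiregular maps satisfy \eqref{eq:qrv} at all points $y_0$. Condition (i) does not imply that $\Sigma\in L^r(\R^n)$ for any $r<\infty$; see Example \ref{ex:1}.

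\subsection{Background}
After Rickman's work, further proofs of Theorem \ref{thm:R} were found by Eremenko and Lewis \cite{EL} and by Bonk and Poggi-Corradini \cite{BP}. The latter is the basis of \cite{KO}. One has $q(2,K)=2$, whereas $q(n,K)\to\infty$ as $K\to\infty$ if $n\ge3$; see \cite{DP}.

For quasiregular values, there are also versions of Reshetnyak's theorem \cite{KOr,KOZ} and a local rescaling principle \cite{KOl}. Recently, Kangasniemi and Zhu \cite{KZ} extended the theorem of \cite{KO} to a Great Picard theorem on exterior domains, again under the assumption $\Sigma\in L^{1+\eps}\cap L^{1-\eps}$. We consider only entire maps.

\subsection{Other versions of Theorem \ref{thm:main}}
Both halves of Theorem \ref{thm:main} hold in a stronger form. In the positive direction, a single quasiregular value and a single exponent $p$ suffice, and $\Sigma$ only has to be locally integrable.

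\begin{thm}\label{thm:suff}
For $n\ge2$ and $K\ge1$, there is $p=p(n,K)\in(0,1)$ as follows. Let $\Sigma\in L^1_\loc(\R^n)$ with $\bW_p\Sigma$ bounded, and let $f\in W^{1,n}_\loc(\R^n,\R^n)$ be a non-constant continuous map with a $(K,\Sigma)$-quasiregular value at some $y_0\in\partial f(\R^n)$. Then $y_0\notin f(\R^n)$, and $f(\R^n)$ contains the image of a non-constant entire $K$-quasiregular map. In particular, $f$ omits fewer than $q(n,K)$ points.
\end{thm}

For $n=2$, it follows that $f$ omits only $y_0$, which extends the planar theorem of \cite{KO}. In the negative direction, an unbounded potential allows the boundary of any domain to consist of quasiregular values.

\begin{thm}\label{thm:nec}
For $n\ge2$ and $p\in(0,1)$, there is $K=K(n,p)$ as follows. Let $\Sigma$ be measurable, and suppose that $\bW_p(\Sigma 1_{\R^n\setminus B})$ is unbounded for every ball $B$. Then for every domain $D\subsetneq\R^n$, there is a locally Lipschitz map $f\colon\R^n\to D$ with $\partial D\subset\partial f(\R^n)$ and
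\[
|Df|^n\le KJ_f+\dist(f,\partial D)^n\,\Sigma\quad\text{a.e.}
\]
\end{thm}

For a fixed $K$, these theorems give a sufficient and a necessary condition with different exponents, and we do not obtain an exact criterion. The validity of the Picard theorem does depend on $K$; see Example \ref{ex:2}. For assumptions on the size of $\Sigma$ alone, the answer is independent of $K$ in the positive direction and confirms the prediction in \cite{KO}.

\begin{cor}\label{cor:lor}
Theorem \ref{thm:suff} applies with every $K$ if $\Sigma^{1/n}\in L^{n,1}(\R^n)$, that is, if $\int_0^\infty|\{\Sigma>t^n\}|^{1/n}dt<\infty$. This is the case if
\begin{equation}\label{eq:orl}
\int_{\{\Sigma>0\}}\Sigma\log^\mu(\Sigma+\Sigma^{-1})<\infty
\end{equation}
for some $\mu>n-1$. If $\Sigma^{1/n}\notin L^{n,1}(\R^n)$, then Theorem \ref{thm:main}~(iii) fails for a locally bounded weight whose distribution function is at most that of $\Sigma$. It also fails for a bounded weight satisfying \eqref{eq:orl} with $\mu=n-1$.
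\end{cor}

\subsection{Main ideas of the proof}
The argument of \cite{KO} treats the integral of $\Sigma$ as a bounded error. This is not available to us, and we work below the natural exponent instead. We view $\log|f-y_0|$ as part of a quasiharmonic field in the sense of Iwaniec and Sbordone \cite{IS}, and use Lipschitz truncation as in \cite{AF,Le,FZ}. This gives potential estimates in the spirit of \cite{KM,CS}, and a Harnack inequality with an additive error. As in \cite{EL}, we then study the places where $\log|f-y_0|$ changes sign. There are so many of these that $\Sigma$ must be negligible around one of them, and rescaling there produces a quasiregular map.

The counterexamples in \cite{KO} have one-dimensional images, and use weights tailored to the map. In Theorem \ref{thm:nec} the weight is given. It may vanish on a dense connected open set, and there $f$ has to be quasiregular. We start from a map which is quasiregular outside a family of cubes, and repeatedly replace each cube by smaller ones on which $\Sigma$ has enough mass. One step requires a Lipschitz map that spreads a set of positive measure over a cube. The existence of such maps is Laczkovich's problem, which G\'asp\'ar \cite{Ga} solved using proximal maps. We also need monotonicity and a Jacobian bound, akin to the planar result of Fischer and Kneuss \cite{FK}, and so we prove the required version directly.

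\subsection{The structure of this paper}
Section \ref{s:pre} fixes the notation. The analytic estimates are in Section \ref{s:cac}, and Theorem \ref{thm:suff} is proved in Section \ref{s:suff}. Section \ref{s:fold} contains the construction inside a cube, which we use in Section \ref{s:nec} to prove Theorem \ref{thm:nec}. Section \ref{s:end} completes the remaining proofs and gives examples.

\section{Preliminaries}\label{s:pre}

\subsection{Potentials}
The unit ball is denoted by $\B$. Boxes and cubes are closed and parallel to the axes, and $\ell(R)$ is the longest side of a box $R$. For a ball or box $E$, the set $tE$ is its concentric dilate. We write $\rho=\Sigma^{1/n}$ and $s=np$, where always $1\le s<n$. For a ball $B$ of radius $r$ and a cube $P$, we set
\[
\av\rho E=\Bigl(\fint_E\rho^s\Bigr)^{1/s},\qquad[\rho]_B=r\av\rho B,\qquad[\rho]_P=\ell(P)\av\rho P.
\]
Thus $\bW_p\Sigma$ equals $W\rho(x)=\int_0^\infty\av\rho{B(x,r)}\,dr$. The operator $W$ is subadditive, the rescaling $\rho\mapsto r\rho(x_0+r\,\cdot)$ preserves $\sup W\rho$, and
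\begin{equation}\label{eq:sum}
\sum_{j\in\mathbb Z}[\rho]_{B(x,2^jr)}\le CW\rho(x).
\end{equation}

\begin{lemma}\label{lem:pot}
(a) We have $W\rho\le C\int_0^\infty|\{\rho>t\}|^{1/n}dt$.

(b) Let $\iota(x)=x/|x|^2$ and $\rho^*(x)=|x|^{-2}\rho(\iota(x))$. Then $\sup W\rho^*\le C\sup W\rho$.
\end{lemma}
\begin{proof}
Since $s<n$, we have $W1_E\le\int_0^\infty\min(1,|E|/|r\B|)^{1/s}dr=C|E|^{1/n}$. Minkowski's integral inequality gives (a).

By subadditivity, $W\rho(0)$ is comparable to $\sum_j2^j\av\rho{A_j}$, where $A_j=2^{j+1}\B\setminus2^j\B$. Hence $W\rho^*(0)\le CW\rho(0)$. For $x\neq0$, the radii $r\ge|x|/2$ contribute at most $CW\rho^*(0)$ to $W\rho^*(x)$. For $r<|x|/2$ we have $\av{\rho^*}{B(x,r)}\le C|x|^{-2}\av\rho{B(\iota(x),2r/|x|^2)}$, so these radii contribute at most $CW\rho(\iota(x))$.
\end{proof}

\subsection{Solutions}
Fix $K\ge1$, and let $0\le\rho\in L^n_\loc(\R^n)$. We call $u\in W^{1,n}_\loc(\Omega)$ a \emph{$\rho$-solution} if there are $g\in L^n_\loc(\Omega)$ and a weakly divergence-free field $V$ with
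\begin{equation}\label{eq:sol}
|\nabla u|\le g,\qquad|V|\le g^{n-1},\qquad g^n\le K\,\nabla u\cdot V+\rho^n.
\end{equation}
Then $au+c$ is an $|a|\rho$-solution, and $u(x_0+r\,\cdot)$ is a solution for the rescaled weight. For continuous $f\in W^{1,n}_\loc$ and a $C^1$ vector field $X$, we have the weak identity
\begin{equation}\label{eq:piola}
\dv\bigl(\adj Df\,X(f)\bigr)=(\dv X)(f)\,J_f.
\end{equation}
So if $f$ omits $0$ and satisfies \eqref{eq:qrv} with $y_0=0$, then we obtain a $\rho$-solution by setting
\begin{equation}\label{eq:log}
u=\log|f|,\qquad g=|Df|/|f|,\qquad V=\adj Df\,f/|f|^n.
\end{equation}

Let $U$ be a $0$-solution and $\varphi\in W^{1,n}(\Omega)$ be compactly supported. Then $\int_{\{\varphi\ne0\}}g^n\le K\int_{\{\varphi\ne0\}}\nabla(U+\varphi)\cdot V$, so by H\"older's inequality $U$ is a $K^n$-quasiminimizer of the $n$-energy. By \cite{GG,DT}, $U$ is continuous, and there are $\alpha,C,H>0$ depending on $n,K$ such that for all balls $B\subset\Omega$ and $\vartheta\le1/2$,
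\begin{equation}\label{eq:dg}
\osc_{\vartheta B}U\le C\vartheta^\alpha\Bigl(\fint_B|U|^n\Bigr)^{1/n},\qquad\sup_{\frac23B}U\le H\inf_{\frac23B}U\ \text{ if }U\ge0\text{ in }B.
\end{equation}
In particular, $U$ obeys the strong maximum and minimum principles.

\section{Caccioppoli inequalities below the natural exponent}\label{s:cac}

In this section and the next, constants may depend on $n$ and $K$. Let $u$ be a $\rho$-solution in a neighborhood of $\overline\B$, and let $M$ be the Hardy--Littlewood maximal operator. For $\lambda>0$, we set
\begin{gather*}
\eta=(1-|x|)_+,\qquad G=(\eta g+|u|+\rho)1_\B,\qquad E_\lambda=\{MG>2\lambda\},\\
\Theta(\lambda)=\int G^{n-1}\min(G,\lambda),\qquad\Theta'(\lambda)=\int_{\{G>\lambda\}}G^{n-1}.
\end{gather*}
The function $\Theta$ is bounded and concave, with right derivative $\Theta'$. The weak type inequality gives $|E_\lambda|\le C\lambda^{-1}\int_{\{G>\lambda\}}G\le C\lambda^{1-n}\Theta'(\lambda)$, and hence
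\begin{equation}\label{eq:bad}
\int_{E_\lambda}G^{n-1}\le C\Theta'(\lambda).
\end{equation}

\begin{lemma}\label{lem:cac}
For every Lipschitz function $\varphi$ on $\overline\B$,
\begin{equation}\label{eq:test}
\Bigl|\int_{\B\setminus E_\lambda}V\cdot\nabla(\varphi\eta^nu)\Bigr|\le C(\varphi)\,\lambda\Theta'(\lambda).
\end{equation}
Moreover, there is $s=s(n,K)\in[n-\frac14,n)$ such that for all $\lambda>0$,
\begin{equation}\label{eq:cac}
\Theta(\lambda)\le C\int_\B|u|^n+C\lambda^{n-s}\int_\B\rho^s.
\end{equation}
\end{lemma}
\begin{proof}
Let $w=\eta u$, extended by zero. Then $|\nabla w|\le G$, and $|w|\le2\lambda\eta$ a.e.\ outside $E_\lambda$. By the pointwise inequality $|w(x)-w(y)|\le C|x-y|(MG(x)+MG(y))$, there is a $C\lambda$-Lipschitz function $w_\lambda$ which vanishes outside $\B$ and equals $w$ a.e.\ outside $E_\lambda$. The gradient of $\varphi\eta^{n-1}w_\lambda$ is bounded by $C(\varphi)\lambda\eta^{n-1}$, and equals $\nabla(\varphi\eta^nu)$ a.e.\ in $\B\setminus E_\lambda$. Its product with $V$ has integral zero, so \eqref{eq:test} follows from \eqref{eq:bad}.

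By \eqref{eq:sol} and \eqref{eq:test} with $\varphi=1$,
\[
\int_{\B\setminus E_\lambda}(\eta g)^n\le C\lambda\Theta'(\lambda)+Kn\int_{\B\setminus E_\lambda}(\eta g)^{n-1}|u|+\int_{\B\setminus E_\lambda}\rho^n.
\]
We absorb the middle term by Young's inequality, and use that $\rho\le2\lambda$ a.e.\ in $\B\setminus E_\lambda$. Since $\Theta(\lambda)\le\int_{\B\setminus E_\lambda}G^n+\lambda\int_{E_\lambda}G^{n-1}$, we find $\kappa=\kappa(n,K)\in(0,\frac12]$ such that for every $s\in[n-1,n]$,
\[
\kappa\Theta(\lambda)\le\lambda\Theta'(\lambda)+\int_\B|u|^n+\lambda^{n-s}\int_\B\rho^s.
\]
Take $s=n-\kappa/2$, multiply by $\lambda^{-\kappa-1}$, and integrate from $\lambda$ to $\infty$. As $\Theta$ is bounded, this gives \eqref{eq:cac}.
\end{proof}

Until the end of Section \ref{s:suff}, $s$ is this exponent, $p(n,K)=s/n$, and $\gamma=n-\frac12$.

\begin{lemma}\label{lem:cpt}
Let $u_k$ be $\rho_k$-solutions in a ball $B$, with associated $g_k$ and $V_k$. Suppose that $u_k$ is bounded in $L^n_\loc(B)$ and $\rho_k\to0$ in $L^s_\loc(B)$. Then $g_k$ is bounded in $L^\gamma_\loc(B)$. Along a subsequence, $u_k\to U$ in $L^n_\loc(B)$, while $V_k\rightharpoonup V$ and $g_k^{n-1}\rightharpoonup g^{n-1}$ in $L^{\gamma/(n-1)}_\loc(B)$. The limit $U$ is a $0$-solution with associated $g$ and $V$.
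\end{lemma}
\begin{proof}
By exhaustion and rescaling, we may assume that the hypotheses hold near $\overline\B$ and prove the claims in $\B$. By \eqref{eq:cac}, $|\{G_k>\lambda\}|\le\lambda^{-n}\Theta_k(\lambda)\le C\lambda^{-s}$ for $\lambda\ge1$, so $G_k$ is bounded in $L^\gamma$. The convergences now follow from Rellich's theorem and weak compactness. In the limit, $|\nabla U|\le g$, $|V|\le g^{n-1}$ and $\dv V=0$.

Choose $\Lambda_k\to\infty$ with $\Lambda_k^{2(n-s)}\int_\B\rho_k^s\to0$. Then $\Theta_k(\Lambda_k^2)\le C$, so there is $\lambda_k\in[\Lambda_k,\Lambda_k^2]$ with $\lambda_k\Theta_k'(\lambda_k)\le C/\log\Lambda_k$. Let $F_k=\B\setminus E_{\lambda_k}$, formed with $G_k$. Then
\[
\int_{F_k}G_k^n\le C,\qquad\int_{F_k}\rho_k^n\to0,\qquad\int_{\B\setminus F_k}G_k^{n-1}\to0.
\]
Hence $g_k^{n-1}1_{F_k}\rightharpoonup g^{n-1}$ and $V_k1_{F_k}\rightharpoonup V$ in $L^{n/(n-1)}_\loc(\B)$. In particular, $g\in L^n_\loc$ and $U\in W^{1,n}_\loc$. For $0\le\zeta\in C_0^\infty(\B)$, we use \eqref{eq:sol} and \eqref{eq:test} with $\varphi=\zeta\eta^{-n}$ to get
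\[
\int\zeta g^n\le\liminf_k\int_{F_k}\zeta g_k^n\le-K\lim_k\int_{F_k}u_kV_k\cdot\nabla\zeta=K\int\zeta\,\nabla U\cdot V.\qedhere
\]
\end{proof}

Let $u_B$ be the mean of $u$ over $B$, and let $\omega_u(B)=(\fint_B|u-u_B|^n)^{1/n}$.

\begin{lemma}\label{lem:point}
There is $C_1=C_1(n,K)$ such that if $u$ is a $\rho$-solution near the closure of $B=B(x,r)$ and $x$ is a Lebesgue point of $u$, then
\begin{equation}\label{eq:point}
|u(x)-u_B|\le C_1\bigl(\omega_u(B)+W\rho(x)\bigr).
\end{equation}
If the $u_k$ in Lemma \ref{lem:cpt} are continuous and $W\rho_k\le w_k$, then on every compact subset of $B$,
\begin{equation}\label{eq:unif}
\limsup_k\,\sup|u_k-U|\le C_1\limsup_kw_k.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:dg}, fix a negative power $\vartheta$ of $2$ with $\omega_U(\vartheta\B)\le\frac14$ for all $0$-solutions with $\fint_\B|U|^n\le1$. We claim that
\[
\omega_u(\vartheta B)\le\tfrac12\omega_u(B)+C[\rho]_B.
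\]
Otherwise, rescaling gives $u_k$ with $(u_k)_\B=0$, $\omega_{u_k}(\B)=1$ and $\omega_{u_k}(\vartheta\B)>\frac12+k[\rho_k]_\B$. Since $\omega_{u_k}(\vartheta\B)\le2/\vartheta$, we have $[\rho_k]_\B\to0$, and Lemma \ref{lem:cpt} contradicts the choice of $\vartheta$.

Summing the claim over the balls $\vartheta^jB$ and using \eqref{eq:sum}, we get $\sum_j\omega_u(\vartheta^jB)\le2\omega_u(B)+CW\rho(x)$. A telescoping sum now yields \eqref{eq:point}. For \eqref{eq:unif}, apply \eqref{eq:point} to $u_k$, let $k\to\infty$ and then $r\to0$, and use the continuity of $U$.
\end{proof}

\begin{lemma}\label{lem:har}
Let $u\ge0$ be a continuous $\rho$-solution near $\overline{B}(x,r)$, and let $W\rho\le w$. Then $\sup_{B(x,r/2)}u\le C(u(x)+w)$.
\end{lemma}
\begin{proof}
For every ball $B\subset B(x,r)$ with center $z$, we have
\[
\sup_{\frac23B}u\le Hu(z)+\frac1{8H}\sup_Bu+Cw.
\]
Indeed, counterexamples for $C=k$, rescaled so that $B=\B$ and $\sup_\B u_k=1$, would have $w_k\to0$. By Lemma \ref{lem:cpt} and \eqref{eq:unif}, a subsequence would converge locally uniformly to a $0$-solution violating \eqref{eq:dg}.

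Let $m_j$ be the maximum of $u$ over $\overline B(x,(1-2^{-j})r)$, so that $m_0=u(x)$. Using balls of radius $\frac342^{-j}r$, we get $m_{j+1}\le Hm_j+m_{j+2}/(8H)+Cw$. The finite number $m=\sup_j(2H)^{-j}m_j$ therefore satisfies $m\le m_0+\frac34m+Cw$, and $m_1\le2Hm$.
\end{proof}

\section{The proof of Theorem \ref{thm:suff}}\label{s:suff}

\subsection{Boundary values are omitted}
We first need the openness part of the single-point Reshetnyak theorem \cite{KOr} without higher integrability of $\Sigma$. The argument follows the standard route through $\log\log(1/|f|)$.

\begin{lemma}\label{lem:omit}
Let $\Sigma\in L^1_\loc(\R^n)$ with $\bW_p\Sigma$ bounded. Let $f\not\equiv0$ be a continuous map on a domain $\Omega$ with a $(K,\Sigma)$-quasiregular value at $0$. If $f(x_0)=0$, then $0$ is an interior point of $f(\Omega)$.
\end{lemma}
\begin{proof}
For $|y|<\frac12$ and small $\eps>0$, let $\tau=|y|^2+\eps$, $\Lambda=\log(1/\tau)\ge1$ and $X(y)=\tau^{-n/2}\Lambda^{1-n}y$. Then
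\[
\dv X=\tau^{-n/2-1}\bigl(n\eps\Lambda^{1-n}+2(n-1)|y|^2\Lambda^{-n}\bigr).
\]
Thus $\tau^{-n/2}\Lambda^{-n}\le\dv X\le2n|y|^{-n}$ and $|X|\le(\dv X)^{(n-1)/n}$. We multiply \eqref{eq:qrv} by $\zeta^n(\dv X)(f)$, where $0\le\zeta\in C_0^\infty(\{|f|<\frac12\})$. By \eqref{eq:piola} and Young's inequality,
\[
\int\zeta^n|\nabla\log\Lambda(f)|^n\le2^n\int\zeta^n|Df|^n(\dv X)(f)\le C\int\bigl(|\nabla\zeta|^n+\zeta^n\Sigma\bigr).
\]
Let $Z=f^{-1}\{0\}$. As $\eps\to0$, the functions $\log\Lambda(f)$ tend uniformly to $\infty$ on $Z$ and have a finite limit elsewhere. By Poincar\'e's inequality, $Z$ has zero $n$-capacity in every ball $B\Subset\{|f|<\frac12\}$ with $B\not\subset Z$. As $\Omega$ is connected, $Z$ has empty interior and zero $n$-capacity. Such a set has zero length \cite[Chapter 2]{HKM}, so there is a ball $B\Subset\Omega$ centered at $x_0$ with $\delta=\min_{\partial B}|f|>0$.

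Suppose that $0$ is not interior to $f(\Omega)$. Then $\deg(f,\cdot,B)=0$ in $\delta\B$, so $\int_B\Phi(f)J_f=0$ for all $\Phi\in C_0(\delta\B)$. We multiply \eqref{eq:qrv} by $\Phi(f)$ and let $\Phi$ increase to $|y|^{-n}$. This gives $|Df|/|f|\in L^n(B)$. Hence $u$ in \eqref{eq:log} belongs to $W^{1,n}(B)$, and $V\in L^{n/(n-1)}(B)$. As $V$ is divergence-free off a set of zero capacity, it is divergence-free in $B$. So $u$ is a $\rho$-solution in $B$, and by \eqref{eq:point} it is essentially bounded near $x_0$. This contradicts the continuity of $f$.
\end{proof}

\subsection{Finding a ball where $\Sigma$ is negligible}
Let $f$ be as in Theorem \ref{thm:suff}. By Lemma \ref{lem:omit}, $f$ omits $y_0$, and we may assume that $y_0=0$ and $|f(0)|=1$. Then $u=\log|f|$ is an unbounded continuous $\rho$-solution in $\R^n$ with $u(0)=0$. Let $w=\sup W\rho$ and $T_0=C_1w+1$. We call a ball \emph{active} if $u$ takes both values $T_0$ and $-T_0$ in it.

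\begin{lemma}\label{lem:act}
For $\delta\in(0,1)$, there is $T(\delta)$ as follows. If $u$ has a zero in a ball $B$ of radius $r$ and $\sup_B|u|>T(\delta)$, then $B(x,\delta r)$ is active for some $x\in\partial B$.
\end{lemma}
\begin{proof}
Otherwise, there are rescalings $u_k$ of $u$ with a zero in $\B$ and with $M_k=\sup_\B|u_k|\to\infty$, such that on each $B(x,\delta)$ with $|x|=1$ one of the functions $T_0\pm u_k$ is positive. By Lemma \ref{lem:har}, $u_k/M_k$ is bounded on $(1+\delta/2)\B$. By Lemma \ref{lem:cpt} and \eqref{eq:unif}, a subsequence converges locally uniformly there to a $0$-solution $U$. It has a zero in $\overline\B$, and $\max_{\overline\B}|U|=1$.

Near each point of $\partial\B$, we have $U\ge0$ or $U\le0$. By the strong maximum principle, the zero set of $U$ is open in $\partial\B$. As $\partial\B$ is connected, $U$ either vanishes on $\partial\B$ or has a strict sign there. Both cases contradict the maximum principle in $\B$.
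\end{proof}

\begin{lemma}\label{lem:desc}
For $t\ge2$, there is $T_t$ such that for each $\eps>0$ some active ball $B$ satisfies $\sup_{tB}|u|\le T_t$ and $[\rho]_{2tB}\le\eps$.
\end{lemma}
\begin{proof}
Let $N\ge8$, and let $B$ be a ball of radius $r$ which contains a zero of $u$ and has $\sup_B|u|>T(1/(16Nt))$. For $i=1,\dots,N$, Lemma \ref{lem:act} gives an active ball $B_i$ of radius $r/(8Nt)$ centered on the boundary of $(1+\frac{2i-1}{2N})B$. The balls $2tB_i$ are disjoint subsets of $2B$. Since $n-s\le\frac12$, one of them satisfies
\begin{equation}\label{eq:desc}
[\rho]_{2tB_i}^s\le(8N)^{n-s}N^{-1}[\rho]_{2B}^s\le(8/N)^{1/2}[\rho]_{2B}^s.
\end{equation}
We have $[\rho]_{2B}\le Cw$ for all $B$, and $u$ is unbounded. So a large $N$ and a large ball centered at $0$ produce an active ball $B'$ with $[\rho]_{2tB'}\le\eps$.

Set $T_t=T(1/(128t))$. If $\sup_{tB'}|u|>T_t$, we repeat the step with $B=tB'$ and $N=8$. By \eqref{eq:desc}, the new active ball $B''$ has $[\rho]_{2tB''}\le\eps$, and $2tB''\subset2tB'$ is $64$ times smaller. The process stops, because by uniform continuity a bounded set does not contain arbitrarily small active balls.
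\end{proof}

\subsection{Completing the proof}
\begin{proof}[Proof of Theorem \ref{thm:suff}]
Fix an integer $t\ge2$. Let $B(x_k,r_k)$ be given by Lemma \ref{lem:desc} with $\eps=1/k$, and put $f_k(x)=f(x_k+r_kx)$ on $t\B$. Then $e^{-T_t}\le|f_k|\le e^{T_t}$, and Lemma \ref{lem:cpt} applies to $u_k=\log|f_k|$. Along a subsequence, $f_k$ converges a.e.\ and weakly in $W^{1,\gamma}_\loc$ to a map $F_t$, and $U=\log|F_t|$.

As $\gamma>n-1$, the minors of order $n-1$ converge weakly; see \cite{IM}. Hence $V=\adj DF_t\,F_t/|F_t|^n$, and $|DF_t|/|F_t|\le g$ by lower semicontinuity. The inequality $g^n\le K\nabla U\cdot V$ thus shows that $F_t\in W^{1,n}_\loc$ and $|DF_t|^n\le KJ_{F_t}$. So $F_t$ has a $K$-quasiregular representative. By \eqref{eq:unif} and the choice of $T_0$,
\begin{equation}\label{eq:nonc}
\max_{\overline\B}|F_t|\ge e,\qquad\min_{\overline\B}|F_t|\le e^{-1}.
\end{equation}

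Let $x\in t\B$. By Reshetnyak's theorem, $\deg(F_t,F_t(x),B(x,r))>0$ for small $r$. For almost every such $r$, a subsequence of $f_k$ is bounded in $W^{1,\gamma}(\partial B(x,r))$ and converges a.e.\ there to $F_t$. The convergence on this sphere is uniform since $\gamma>n-1$, so some $f_k$ takes the value $F_t(x)$. Therefore $F_t(t\B)\subset f(\R^n)$.

If the maps $F_t$ form a normal family in the spherical metric on every ball, then a subsequence converges to an entire quasimeromorphic map $F$, which is non-constant by \eqref{eq:nonc}. If not, Miniowitz's version of Zalcman's lemma \cite{Mi} gives rescalings $F_{t_j}(z_j+\varrho_j\,\cdot)$ which converge locally uniformly to a non-constant entire quasimeromorphic map $F$. In either case, the degree argument above shows that $F$ omits every point of $(\R^n\cup\{\infty\})\setminus f(\R^n)$. The inequality $|DF|^n\le KJ_F$ is preserved in the limit \cite[Section VI.8]{Ri}. The last claim follows from Theorem \ref{thm:R}.
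\end{proof}

\section{Folding a cube}\label{s:fold}

From now on $s\in[1,n)$ is arbitrary, and constants may depend on $n$ and $s$. We construct sense-reversing maps, and correct the orientation at the very end. A \emph{homothety} is a map $\lambda x+b$ with \emph{ratio} $\lambda>0$. Its \emph{size} on a cube is the side of the image cube. The weight $\rho$ is bounded in Lemmas \ref{lem:reset} and \ref{lem:step}.

\subsection{A monotone map with a prescribed Jacobian bound}
Let $\cM_L$, $L\ge1$, be the set of $L$-Lipschitz maps $\psi\colon\R^n\to\R^n$ with
\[
(\psi(x)-\psi(y))\cdot(x-y)\ge|x-y|^2/L.
\]
These are bi-Lipschitz homeomorphisms of $\R^n$ with $J_\psi\ge L^{-n}$.

\begin{lemma}\label{lem:tr}
Let $Q$ be a cube, let $E\subset Q$ have measure at least $\theta|Q|>0$, and let $\tau>0$. Then there is $\psi\in\cM_L$, $L=L(\theta,\tau)$, which maps each face of $Q$ into itself and satisfies $J_\psi\le2\theta^{-1}1_E+\tau$ a.e.\ in $Q$.
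\end{lemma}
\begin{proof}
Let $Q=[0,1]^n$, and let $\Gamma$ be the group generated by the reflections in its faces. Let $\mathcal K$ be the set of convex $\phi$ with $\phi(0)=0$ for which $\phi-|x|^2/2$ is $\Gamma$-invariant. It is convex, and compact under uniform convergence. We use optimal transport on the torus \cite{CE} and its regularity theory \cite{C1,C2}. If $k$ is $\Gamma$-invariant, lies between positive constants, and has $\int_Qk=1$, then there is a unique $\phi\in\mathcal K$ such that $\nabla\phi$ pushes $k\,dx$ to $dx$, and $\phi\in C^{1,\alpha}$. If $k$ is H\"older continuous, then $\phi\in C^2$ and $\det D^2\phi=k$.

Let $h$ be smooth and $\Gamma$-invariant with $0<h\le1$ and $\int_Qh\ge\theta$, and put $\eps=\theta/(2n)$. For $\phi\in\mathcal K$, let $S=\eps x+(1-\eps)\nabla\phi$ and $k=c/h(S)$, with $c$ chosen so that $\int_Qk=1$. Assign to $\phi$ the potential of $k$. This self-map of $\mathcal K$ is continuous, by uniqueness and because uniform convergence of convex functions implies a.e.\ convergence of gradients. By Schauder's theorem it has a fixed point $\phi$. Then $\phi\in C^{1,\alpha}$, so $k$ is H\"older continuous, $\phi\in C^2$ and $h(S)\det D^2\phi=c$.

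Now $DS\ge\eps I$, and $S$ commutes with $\Gamma$. So $S$ is a diffeomorphism which preserves $Q$ and its faces. Since $\det DS\ge(1-\eps)^n\det D^2\phi$ and $h\le1$,
\[
\theta\le\int_Qh(S)\det DS\le(1-\eps)^nc+\int_Q\bigl(\det DS-(1-\eps)^n\det D^2\phi\bigr).
\]
The last integral is $1-(1-\eps)^n\le\theta/2$. Hence $h(S)\det DS\ge\theta/2$. The inverse $S^{-1}$ is thus monotone and $1/\eps$-Lipschitz, with Jacobian at most $2h/\theta$.

Let $h\to1_E$ in $L^1(Q)$. By the weak continuity of Jacobians, a limit $\psi_0$ of the maps $S^{-1}$ has the same properties with $h=1_E$. Take $\psi=(1-\delta)\psi_0+\delta x$ with $\delta=\delta(\theta,\tau)$ small.
\end{proof}

\subsection{Folds}
An \emph{$L$-fold} of a map $\psi$ on a convex body $\mathcal C$ is an $L$-Lipschitz map $\Phi\colon\mathcal C\to\R^n$ with $\Phi=\psi$ on $\partial\mathcal C$, together with finitely many disjoint cubes in the interior of $\mathcal C$, called \emph{cores}. We require that $\Phi$ is a homothety on each core and that $J_\Phi\le-1/L$ a.e.\ off the cores. There are two basic examples.

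(A) Let $Q',Q''$ be cubes centered at $0$ with $\frac32Q'\subset\mathcal C\subset\frac23Q''$. Let $\phi$ be the identity on $\partial\mathcal C$, the dilation of $Q'$ onto $Q''$, and affine on the radial segments in between. This is an $L$-fold of the identity, where $L$ depends only on $\ell(Q'')/\ell(Q')$. If $\mathcal C$ has diameter $d$, we can make the size of the core $4d$.

(B) Let $\mathcal C$ be a box of diameter $d$ centered at $0$, and let $\psi\in\cM_L$ with $\psi(0)=0$. Let $\zeta$ increase linearly from $0$ to $1$ on $[d,2d]$, let $\chi$ decrease linearly from $1$ to $0$ on $[2d,3d]$, and let both be constant on either side. Then $\tilde\psi=\chi(|x|)\psi+5L\zeta(|x|)x$ lies in $\cM_{CL}$, because $|D(\chi\psi)|\le4L$. It equals $\psi$ on $\mathcal C$ and $5Lx$ for $|x|\ge3d$. Take $\phi$ from (A) with $Q''=[-3d,3d]^n$. Then $\tilde\psi\circ\phi$ off $Q'$ and $5L\phi$ on $Q'$ define a fold of $\psi$ with one core, of size $30Ld$. Its constant depends only on $L$ and the shape of $\mathcal C$.

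It is essential that the constant $C_0$ in the next lemma does not depend on $L$.

\begin{lemma}\label{lem:reset}
There is $C_0=C_0(n,s)$, and for each $L$ there is $L'$, as follows. Let $R$ be a box and $P$ a cube with $2P\subset R$ and $\ell(P)\ge\ell(R)/L$. Let $\psi\in\cM_L$ and $[\rho]_P\ge C_0|\psi(R)|^{1/n}$. Then $\psi$ has an $L'$-fold on $R$ whose ratio on each core $Q$ is at most $\frac12\av\rho{Q/2}$.
\end{lemma}
\begin{proof}
Rescale so that $\ell(R)=1$, and let $v=|\psi(R)|^{1/n}\in[L^{-2},L]$. By decreasing $\rho$, we may assume that $[\rho]_P=C_0v$.

\emph{Step 1.} We show that there is $\sigma_0(L)>0$ such that for $\sigma\le\sigma_0$, the map $\psi$ has a fold on $R$ with at most $C(n)v^n\sigma^{-n}$ cores of size at most $\sigma$. Its constant depends only on $L$ and $\sigma$. For now, a core may be a parallelepiped that is mapped onto a cube by a sense-preserving affine map.

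If $\psi_1,\psi_2\in\cM_L$, $0\le\chi\le1$ and $|\psi_1-\psi_2||\nabla\chi|\le1/(2L)$, then $\chi\psi_1+(1-\chi)\psi_2\in\cM_{2L}$. Let $\beta$ be the reciprocal of a large integer. We use this gluing first to replace $\psi$ on $(1-\beta)R$ by a mollification, whose second derivatives are bounded in terms of $L$ and $\beta$. We then divide $(1-\beta)R$ into sufficiently small congruent boxes $R'$, and use it again to replace the map on each $(1-\beta)R'$ by its first order Taylor polynomial. The result $\hat\psi\in\cM_{4L}$ equals $\psi$ outside the interior of $R$, so $\hat\psi(R)=\psi(R)$. There is a division of $R$ into $j^n$ congruent boxes, $j=j(L,\beta)$, such that $\hat\psi$ is affine on all but a fraction $2n\beta$ of them.

Let $\Pi$ be the image of a box on which $\hat\psi$ is affine, and let $\sigma$ be less than its inradius. Divide $\Pi$ into the Voronoi cells of a maximal $\sigma/8$-separated subset. There are at most $C(n)|\Pi|\sigma^{-n}$ cells. They are convex, have diameter at most $\sigma/4$, and contain balls of radius $c(L)\sigma$. We fold each by (A) and compose with $\hat\psi$. We divide the remaining boxes into congruent boxes of diameter at most $\sigma/(120L)$ and apply (B). For small $\sigma$ this creates at most $C(n)\beta L^n\sigma^{-n}$ cores, which is less than $v^n\sigma^{-n}$ for a suitable $\beta=\beta(L)$.

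\emph{Step 2.} Divide $P$ into $N^n$ congruent cubes $P'$, and let $s'=(n+s)/2$. For some $t\ge\frac12$, at least $cN^nt^{-s'}$ of them satisfy $\av\rho{P'}\ge t\av\rho P$. Otherwise, integrating the distribution function would give
\[
1\le2^{-s}+c\int_{1/2}^\infty st^{s-1-s'}dt,
\]
which is false for small $c$. Keeping a fraction $3^{-n}$ of these cubes, we get $k$ cubes $P'$ whose doubles are at least $\ell(P')$ apart. With $\sigma=C_0vt/N$, they satisfy
\[
[\rho]_{P'}\ge\sigma,\qquad k\sigma^n\ge c\,C_0^nv^nt^{n-s'}.
\]
If $\sigma\le\sigma_0$ and $C_0$ is large, then Step 1 gives a fold with at most $k$ cores of size at most $\sigma$. If $\sigma>\sigma_0$, then $t\ge\sigma_0N/(C_0L)$. For a large $N=N(L)$, this implies $k\sigma^n\ge(60\sqrt nL)^n$. We then divide $R$ into $\lfloor k^{1/n}\rfloor^n$ congruent boxes and apply (B), which again gives at most $k$ cores of size at most $\sigma$. In both cases the constant of the fold depends only on $L$, since $\sigma\ge c(L)$.

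\emph{Step 3.} We assign a different cube $2P'$ to each core. There is a diffeomorphism of $R$, equal to the identity near $\partial R$, which maps each of these cubes affinely onto its core, in such a way that the fold composed with it is a homothety on $2P'$. To construct it, shrink the cubes, move them one at a time, and use that $GL^+(n)$ is connected. The data range over a compact set determined by $L$, and nearby data differ by a $C^1$-small diffeomorphism. So the bi-Lipschitz constant can be bounded in terms of $L$. The composition is the required fold, since its ratio on $2P'$ is at most $\sigma/(2\ell(P'))\le\frac12\av\rho{P'}$.
\end{proof}

\subsection{A decomposition into boxes}
The next lemma is a variant of the rising sun lemma of \cite{KLS} with control on the shape of the boxes. We consider a set $E$ in a cube $Q$ in two cases. In case (I), $E$ is measurable and its \emph{atoms} are its points. In case (II), $E$ is a finite union of disjoint cubes, which are its atoms. For a box $R$, let $E_R$ be the union of the atoms contained in $R$, and let $m(R)=|E_R|$.

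\begin{lemma}\label{lem:box}
Let $|E|\ge\theta|Q|>0$. There are countably many non-overlapping boxes $R\subset Q$ with all sides at least $c\theta\ell(R)$ and with $m(R)\ge c\theta|R|$, for which the following holds.
\begin{enumerate}[label=(\Roman*)]
\item The set $X=Q\setminus\bigcup R$ lies in $E$ up to a null set, and $|X|\ge c\theta|Q|$.
\item The boxes cover $Q$. Some of them contain one marked atom $A$ with $|A|\ge c\theta|R|$, and the marked atoms have total measure at least $c\theta|Q|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eps=\eps(n)$ be small. Call $R$ \emph{light} if $m(R)\le\theta|R|/4$. Call it \emph{heavy} if it is not light and contains an atom with $|A|\ge\eps m(R)$. Starting from $Q$, we split each box which is neither, and keep the others.

To split $R$, write $m=m(R)$. For each $i$, choose $\alpha_i<\beta_i$ so that each of $\{x_i<\alpha_i\}$ and $\{x_i>\beta_i\}$ meets $E_R$ in measure $m/(4n)$. Then $\prod_i(\beta_i-\alpha_i)\ge m/2$. So the largest width $w=\beta_i-\alpha_i$ satisfies $w\ge m^{1/n}/2$ and $w\ge\theta\ell(R)/8$. We cut $R$ along $x_i=t$, with $t$ in the middle third of $[\alpha_i,\beta_i]$. By averaging over $t$, we can arrange that the atoms destroyed by the cut have measure at most
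\begin{equation}\label{eq:loss}
6\sum_{A\subset R}|A|\,(|A|/m)^{1/n}\le6\eps^{1/n}m\le m/(8n).
\end{equation}
In case (I) nothing is lost. Each part $R'$ has $m/(8n)\le m(R')\le(1-1/(8n))m$, and its new side is at least $\theta\ell(R)/24$. By induction, every box has $m(R)\ge\theta|R|/(32n)$ and all sides at least $\theta\ell(R)/24$.

Since $m$ decays geometrically along nested boxes, the left sides of \eqref{eq:loss} add up to at most $C\eps^{1/n}|E|\le|E|/4$. The light boxes carry at most $|E|/4$. In case (II) the process is finite, so the heavy boxes carry at least $|E|/2$, and we mark a largest atom in each. In case (I) there are no heavy boxes, so $|X|\ge3|E|/4$. Each point of $X$ lies in arbitrarily small boxes of bounded eccentricity in which $E$ has density above $\theta/4$. By the density theorem, almost every such point is in $E$.
\end{proof}

\subsection{Filling a cube}
\begin{lemma}\label{lem:step}
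There is $L=L(n,s)$ as follows. Let $f$ be a homothety of ratio $\lambda\le\av\rho{Q/2}$ on a cube $Q$. Then there are an $L\lambda$-Lipschitz map $\Phi$ on $Q$, equal to $f$ on $\partial Q$, and countably many disjoint cubes $Q_i\subset\frac34Q$, such that
\begin{enumerate}[label=(\alph*)]
\item on each $Q_i$, the map $\Phi$ is a homothety of ratio at most $\frac12\av\rho{Q_i/2}$;
\item at a.e.\ other point, $J_\Phi\le-\lambda^n/L$ or $\rho\ge\lambda/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $Q=[-1,1]^n$, $f(x)=x$ and $\int_{Q/2}\rho^s=1$. Let $Q_0=\frac34Q$, and let $\Lambda\ge2$ be fixed later. Consider the maximal dyadic subcubes of $\frac12Q$ on which the mean of $\rho^s$ exceeds $\Lambda$. If they carry less than half of the integral, then $E=\{x\in\frac12Q:\rho^s\ge\frac14\}$ has measure at least $1/(4\Lambda)$, and we are in case (I). Otherwise their total measure is at least $2^{-n-1}/\Lambda$. By Vitali's lemma, finitely many of them have disjoint doubles of total measure at least $c/\Lambda$. These doubles lie in $Q_0$, and we take them as the atoms of case (II). We apply Lemma \ref{lem:box} in $Q_0$ with $\theta=c/\Lambda$.

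Each box $R$ contains a cube $2P$ with
\begin{equation}\label{eq:src}
\ell(P)\ge c(\Lambda)\ell(R),\qquad\av\rho P\ge c(\Lambda).
\end{equation}
Indeed, let $t=c(\Lambda)\ell(R)$ be so small that the points of $R$ within $10t$ of $\partial R$ have measure at most $m(R)/2$. Let $R_t$ consist of the points of $R$ farther than $2t$ from $\partial R$. If a cubical atom $A\subset R$ has a point farther than $10t$ from $\partial R$, then $\frac12A\subset R_t$. In both cases, it follows that $\int_{R_t}\rho^s\ge c\,m(R)$. One of the grid cubes of side $t$ that meet $R_t$ then satisfies \eqref{eq:src}.

Let $E'$ be the set $X$ in case (I), and the union of the marked atoms in case (II). Apply Lemma \ref{lem:tr} to $E'\subset Q_0$, and let $\Psi=2\psi$. Then
\[
|\Psi(R)|\le C\Lambda|E'\cap R|+2^n\tau|R|.
\]
If $R$ has a marked atom $A$, we take $P=\frac12A$ instead. For small $\tau=\tau(\Lambda)$, we get $|\Psi(R)|\le C\Lambda|P|$, whereas $[\rho]_P^n\ge\Lambda^{n/s}|P|$. Since $n/s>1$, we can fix $\Lambda=\Lambda(n,s)$ so that $[\rho]_P\ge C_0|\Psi(R)|^{1/n}$. For all other boxes $|E'\cap R|=0$, and the same inequality follows from \eqref{eq:src} once $\tau$ is small enough.

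We let $\Phi$ be the fold of $\Psi$ from Lemma \ref{lem:reset} on each box, and $\Phi=\Psi$ on $X$. Note that $\rho\ge\frac14$ a.e.\ in $X$. On $Q\setminus Q_0$, we set
\[
\Phi\bigl((1+\tfrac t3)\omega\bigr)=(2-\tfrac{2t}3)\bigl((1-t)\psi(\omega)+t\omega\bigr),\qquad\omega\in\partial Q_0,\ 0\le t\le1.
\]
This equals $\Psi$ on $\partial Q_0$ and the identity on $\partial Q$. Over each face of $Q_0$, the outward component depends only on $t$ and has derivative $-\frac12$. The tangential part is uniformly monotone in $\omega$. Hence $J_\Phi\le-c$ there.
\end{proof}

Now let $\rho\ge0$ be measurable, let $D\subsetneq\R^n$ be a domain, and write $d_D=\dist(\cdot,\partial D)$. The \emph{charge} $\ch(P)\in[0,1]$ of a cube $P$ is the supremum of $[\tilde\rho]_P$ over all bounded $0\le\tilde\rho\le\rho$ with $[\tilde\rho]_{P'}\le1$ for all cubes $P'$.

\begin{prop}\label{prop:fill}
There are $\eps_0$ and $K_0$, depending only on $n$ and $s$, as follows. Let $f\colon Q\to D$ be a homothety of size at most $\eps_0\ch(\frac12Q)\min_Qd_D(f)$. Then there is a Lipschitz map $\Phi\colon Q\to D$, equal to $f$ on $\partial Q$, such that at almost every point
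\begin{equation}\label{eq:alt}
|D\Phi|^n\le-K_0J_\Phi\qquad\text{or}\qquad|D\Phi|\le d_D(\Phi)\rho.
\end{equation}
\end{prop}
\begin{proof}
Choose $\tilde\rho$ which attains at least half of $\ch(\frac12Q)$. If a map is a homothety of ratio $\lambda$ on a cube $Q'$, let $d'$ be the minimum of $d_D$ on the image. We call $Q'$ \emph{ready} if $\lambda\le\eps_0d'\av{\tilde\rho}{Q'/2}$. Thus $Q$ is ready for $f_0=f$.

On a ready cube, we apply Lemma \ref{lem:step} with the weight $\eps_0d'\tilde\rho$. We have $\lambda\ell(Q')\le2\eps_0d'$. So for small $\eps_0$, the new map stays within $d'/2$ of one of its boundary values. It therefore maps into $\{y\in D:d_D(y)\ge d'/2\}$, and by (a) the new cubes are ready. Doing this on all cubes of each generation, we obtain Lipschitz maps $f_k\colon Q\to D$ with
\[
|Df_k|\le2L\eps_0\|\tilde\rho\|_\infty\,d_D(f_k).
\]
Hence the functions $\log d_D(f_k)$ are uniformly Lipschitz, with fixed boundary values. So the maps $f_k$ are uniformly Lipschitz and take values in a compact subset of $D$.

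The cubes of generation $k$ have total measure at most $(3/4)^{nk}|Q|$. Thus $f_k$ converges uniformly to a map $\Phi$, and at a.e.\ point $\Phi$ and $D\Phi$ agree with those of some $f_k$ in the situation (b). There, either $|D\Phi|^n\le-L^{n+1}J_\Phi$, or $|D\Phi|\le4L\eps_0d'\tilde\rho\le8L\eps_0d_D(\Phi)\rho$. It remains to take $\eps_0\le1/(8L)$.
\end{proof}

\section{The proof of Theorem \ref{thm:nec}}\label{s:nec}

It is convenient to invert the domain, so that the construction takes place near the origin. We assume for now that
\begin{equation}\label{eq:unb}
W(\rho1_{r\B})\text{ is unbounded for every }r>0.
\end{equation}

\subsection{Finding charged cubes}
The \emph{Whitney cubes of a point $x$} are the maximal dyadic cubes $P$ whose center $z_P$ satisfies $|z_P-x|\ge4\sqrt n\,\ell(P)$. They tile $\R^n\setminus\{x\}$ and satisfy $|z_P-x|\le9\sqrt n\,\ell(P)$. There are boundedly many of each side length.

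\begin{lemma}\label{lem:ch}
For all $r,S>0$, there are $x\in2r\B$ and finitely many Whitney cubes of $x$, of side at most $r$, whose total charge exceeds $S$.
\end{lemma}
\begin{proof}
Let $A$ be large. By monotone convergence, there are a bounded $\rho_0\le\rho1_{r\B}$ and a point $x$ with $W\rho_0(x)\ge A$. Let $\Lambda$ be the maximum of $[\rho_0]_P$ over dyadic cubes. Then $c\rho_0/\max(1,\Lambda)$ competes in the definition of charge. By subadditivity, $W\rho_0(x)\le C\sum_P[\rho_0]_P$, the sum being over the Whitney cubes of $x$. So the Whitney cubes of $x$ meeting $r\B$ have total charge at least $cA/\max(1,\Lambda)$.

If $\Lambda\ge\sqrt A$, we choose $x$ differently. Let $Q_1$ attain $\Lambda$. Given $Q_i$, take a child on which the mean of $\rho_0^s$ is largest, and let $Q_{i+1}$ maximize $[\rho_0]_P$ among the dyadic subcubes of this child. Then $[\rho_0]_{Q_i}\ge2^{1-i}\Lambda\ge1$ for $i\le m=\lfloor\log_2\Lambda\rfloor$. Let $x\in Q_m$ and $\rho_i=\rho_01_{Q_i}/[\rho_0]_{Q_i}$. We have $[\rho_i]_P\le C$ for all cubes $P$. So $c\rho_i$ is a competitor, and $B(x,\kappa\ell(Q_i))$ carries at most a fraction $C\kappa^{n-s}$ of $\int\rho_i^s$. Taking $\kappa$ small, we find a Whitney cube of $x$ which meets $r\B$, has side comparable to $\ell(Q_i)$, and has charge at least $c$. This gives $cm$ distinct cubes.

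In both cases the total charge tends to infinity with $A$. If $|x|\ge2r$, only boundedly many Whitney cubes of $x$ meet $r\B$. Hence $|x|<2r$ for large $A$, and the cubes have side at most $r$.
\end{proof}

\subsection{Attaching a pole}
A \emph{pole map} is a sense-reversing M\"obius map $y+a\,O\iota(z-z_0)$ with $a>0$ and $O\in SO(n)$.

We need a model for joining two of them. Let $O_1,O_2$ be orthogonal with determinants $-1$ and $1$, and let $t\in\{1,4\}$. There is a map $Z$ with $Z(\xi)=O_1\xi$ for $|\xi|\ge2t$ and $Z(\xi)=O_2\iota(\xi)$ for $0<|\xi|\le t$, which is $C(n)$-Lipschitz with $J_Z\le-c(n)$ in between.

To see this, consider the winding map $(re^{i\vartheta},z)\mapsto(re^{i\omega(\vartheta)},z)$ of the unit sphere in $\mathbb C\times\R^{n-1}$. Here $\omega$ is increasing and piecewise linear, $\omega(0)=0$, $\omega=\vartheta+\pi$ on $[\frac\pi4,\frac{3\pi}4]$, and $\omega=\vartheta+2\pi$ on $[\pi,2\pi]$. Stereographic projection from $(-i,0)$ turns it into a sense-preserving map $Y$ on $\R^n\setminus\{0\}$. It is the identity for $|\xi|\ge1$, and equals $O\iota(\xi)$ with $\det O=-1$ for $|\xi|\le\frac13$. We take $Z=\frac1{12}O_1Y\circ\kappa$. Here $\kappa$ is a sense-preserving bi-Lipschitz homeomorphism, equal to $12\xi$ for $|\xi|\ge2t$ and to $\frac1{12}(O_1O)^{-1}O_2\xi$ for $|\xi|\le t$.

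\begin{lemma}\label{lem:att}
There are $T$ and $C_2$, depending only on $n$, as follows. Let $f\colon\R^n\to\R^n$ agree with a pole map on $B(x,r)$, and with a pole map near $0$. Put $y=f(x)$ and $b=|Df(x)|$. Let $P$ be a Whitney cube of $x$ of side $\ell$ with $|z_P|>2\sqrt n\,\ell$, and let $\sigma=|y'-y|$ satisfy
\begin{equation}\label{eq:att}
Tb\ell\le\sigma\le br^2/(T\ell).
\end{equation}
Then $f$ can be replaced, on a ball with $2P\subset B\Subset B(x,r)$, by a Lipschitz map with the same boundary values and the following properties.
\begin{enumerate}[label=(\alph*)]
\item On $2P$, it is a homothety of size at most $C_2\sigma$.
\item We have $|f-y|\le C_2\sigma$ in $B$, and $|Df|^n\le-C_2J_f$ a.e.\ in $B\setminus2P$.
\item The new map agrees with a pole map near $0$, and with a pole map on $B(x,\ell)$. Moreover, $f(x)=y'$ and $|Df(x)|=\sigma/|z_P-x|$.
\end{enumerate}
\end{lemma}
\begin{proof}
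Let $d=|z_P-x|$ and $h(z)=y+\sigma d\,O_2\iota(z-z_P)$, with $O_2\in SO(n)$ chosen so that $h(x)=y'$. Write $Df(x)=bO_1$, and let $r_*=(\sigma d/b)^{1/2}$. By \eqref{eq:att}, both $d/r_*$ and $r_*/r$ are at most $CT^{-1/2}$. In the variable $\xi=(z-x)/r_*$, we have
\[
\frac{f-y}{br_*}=O_1\xi+e_1(\xi),\qquad\frac{h-y}{br_*}=O_2\iota(\xi)+e_2(\xi),
\]
where $e_1$ and $e_2$ have $C^1$-norm at most $CT^{-1/2}$ on $1\le|\xi|\le8$.

Choose $t\in\{1,4\}$ so that the point $z=0$ is not in the shell $t\le|\xi|\le2t$. We keep $f$ outside the shell and use $h$ inside it. On the shell, we use $y+br_*(Z+\chi e_1+(1-\chi)e_2)$, where $\chi=|\xi|/t-1$. For large $T$, this has negative Jacobian and bounded distortion. Note also that $br_*\le\sigma$.

It remains to remove the pole of $h$. On $\frac32\sqrt n\,\ell\le|z-z_P|\le2\sqrt n\,\ell$, we replace $O_2$ by a path in $SO(n)$ from $I$ to $O_2$, parametrized by $|z-z_P|$. This does not change the Jacobian. On the inner sphere, the map is now a homothety of ratio comparable to $\sigma/\ell$. We extend it inside by the fold (A) with core $2P$. These changes stay away from $0$ and from $B(x,\ell)$.
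\end{proof}

\subsection{Completing the construction}
\begin{proof}[Proof of Theorem \ref{thm:nec}]
By increasing $p$, we may assume that $s=np\ge1$. Let $K=\max(K_0,C_2)$, and let $\rho=((\Sigma/(K+1))^{1/n})^*$. By Lemma \ref{lem:pot}~(b), this $\rho$ satisfies \eqref{eq:unb}. Fix $\eps_1\le\frac12$ with $C_2\eps_1\le\frac12\min(1,\eps_0)$, and a dense sequence $(z_k)$ in $D$.

We build a sequence of Lipschitz maps $f\colon\R^n\to D$, each with finitely many disjoint cores that avoid $0$. On the cores, $f$ satisfies the hypothesis of Proposition \ref{prop:fill}. Off the cores, $|Df|^n\le-KJ_f$. Moreover, $f$ agrees with a pole map near $0$ and with one near $\infty$. For the first map, take a cube $P$ of positive charge with $|z_P|>2\sqrt n\,\ell(P)$, and a pole map $z_1+a\iota(z-z_P)$ with small $a$. Remove its pole as in the proof of Lemma \ref{lem:att}.

At stage $k$, choose $r\le1/k$ so that $f$ agrees with a pole map on $B(0,2r)$, and so that this ball contains none of the points marked at earlier stages. For $x\in B(0,r)$, the number $|Df(x)|$ lies between positive constants. Also, $f(x)$ can be joined to $z_k$ by a path of length at most $\Lambda$ on which $d_D\ge d_0>0$, with $\Lambda$ and $d_0$ independent of $x$.

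Apply Lemma \ref{lem:ch} with a very small radius and a very large $S$, obtaining a point $x\in B(0,r)$ and a family of cubes. We discard the cubes with $|z_P|\le2\sqrt n\,\ell(P)$ and those with $\ch(P)\le\ell(P)^{1/2}$. This costs a bounded amount of charge. We then keep one cube of largest charge for each side length.

Let $\nu(P,P')\ge1$ be the square root of the ratio of the larger side to the smaller. Call $P$ \emph{dominant} if $\ch(P')\le\nu(P,P')\ch(P)$ for all $P'$ in the family. For each $P'$, a maximizer $P$ of $\ch(P)/\nu(P,P')$ is dominant and satisfies $\ch(P')\le\ch(P)/\nu(P,P')$. Summing a geometric series, we see that the dominant cubes carry a fixed fraction of the charge. Finally, we keep those for which $\log_2\ell(P)$ lies in a suitable residue class modulo a large integer $m=m(n)$. We are left with cubes $P_1,P_2,\dots$ of sides $\ell_i$ and charges $a_i$ such that
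\[
\frac{\ell_{i-1}}{\ell_i}\ge2^m,\qquad\Bigl(\frac{\ell_i}{\ell_{i-1}}\Bigr)^{1/2}\le\frac{a_i}{a_{i-1}}\le\Bigl(\frac{\ell_{i-1}}{\ell_i}\Bigr)^{1/2},\qquad\eps_1d_0\sum_ia_i>\Lambda.
\]

Let $y_0=f(x)$ and $\sigma_i=\eps_1a_id_D(y_{i-1})$. If $|z_k-y_{i-1}|<\sigma_i$, we stop. Otherwise, let $y_i$ be a later point of the path with $|y_i-y_{i-1}|=\sigma_i$, and apply Lemma \ref{lem:att} with $P=P_i$ and $y'=y_i$.

We check \eqref{eq:att}. For $i=1$, it holds because $\ell_1$ is as small as we like and $\ell_1^{1/2}\le a_1\le1$. For $i>1$, we use the ball $B(x,\ell_{i-1})$, and $b$ is comparable to $\sigma_{i-1}/\ell_{i-1}$. The ratio $\sigma_i/\sigma_{i-1}$ is within a factor $2$ of $a_i/a_{i-1}$, so \eqref{eq:att} holds for large $m$. By the choice of $\eps_1$, the new map takes values in $D$, and Proposition \ref{prop:fill} applies to the new core $2P_i$. Earlier cores are not affected.

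Each step uses up at least $\eps_1d_0a_i$ of the path, so we stop before the cubes run out. At that time $|f(x)-z_k|<d_D(z_k)$. We mark a point $x_k\ne0$ near $x$, outside the cores, with $|f(x_k)-z_k|<d_D(z_k)$. This ends stage $k$.

Stage $k$ changes the map only in $B(0,2/k)$. So in the limit we have a map on $\R^n\setminus\{0\}$ with a locally finite family of cores. We fill them by Proposition \ref{prop:fill}, and call the result $f^*$. It is locally Lipschitz, and the values $f^*(x_k)$ accumulate at every point of $\partial D$.

The map $f=f^*\circ\iota$ extends smoothly to $0$ with values in $D$, and $\partial D\subset\partial f(\R^n)$. As $\iota$ is conformal and sense-reversing, \eqref{eq:alt} shows that at almost every point
\[
|Df|^n\le KJ_f\qquad\text{or}\qquad(K+1)|Df|^n\le d_D(f)^n\Sigma.
\]
Since $J_f\ge-|Df|^n$, each alternative implies the required inequality.
\end{proof}

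\section{The remaining proofs and examples}\label{s:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:suff} shows that (i) implies (ii), and clearly (ii) implies (iii). Suppose that $\bW_p\Sigma$ is unbounded for some $p$, which we may take to be at least $1/n$. For every ball $B$, the potential $\bW_p(\Sigma1_B)$ is bounded by Lemma \ref{lem:pot}~(a), since $\Sigma\in L^{1+\eps}(B)$. By subadditivity, Theorem \ref{thm:nec} applies. With $D=\B$, it gives a map for which every point of $\partial\B$ is a $(K,\Sigma)$-quasiregular value in $\partial f(\R^n)$. So (iii) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lor}]
The first claim follows from Lemma \ref{lem:pot}~(a) and $L^{n,1}\subset L^n$. Let $m_k=|\{2^k<\rho\le2^{k+1}\}|$. Then
\[
\sum_{k\in\mathbb Z}2^km_k^{1/n}\le\Bigl(\sum_k2^{kn}m_k(1+|k|)^\mu\Bigr)^{\frac1n}\Bigl(\sum_k(1+|k|)^{-\frac\mu{n-1}}\Bigr)^{\frac{n-1}n},
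\]
so \eqref{eq:orl} with $\mu>n-1$ implies $\rho\in L^{n,1}$.

Suppose that $\rho\notin L^{n,1}$, and let $\varrho(|x|)$ be its symmetric decreasing rearrangement. Then $\int_0^\infty\varrho=\infty$. If the integral diverges at infinity, take $\rho'(x)=\min(\varrho(|x|),1)$. Otherwise, choose disjoint compact intervals $I_j\subset(0,1)$ with $\int_{I_j}\varrho\ge j$. Let $\rho'(x)=\varrho(|x-3je_1|)$ when $|x-3je_1|\in I_j$, and $\rho'=0$ elsewhere. In both cases $\rho'$ is locally bounded and has an unbounded Riesz potential, so Theorem \ref{thm:main} applies to $(\rho')^n$. For the last claim, take $\rho=(|x|\log|x|\log\log|x|)^{-1}$ for $|x|>e^e$, and $\rho=0$ otherwise.
\end{proof}

\begin{ex}\label{ex:1}
Let $\Sigma$ be the characteristic function of $\bigcup_{j\ge1}B(2^je_1,1)$. A ball of radius $r$ meets at most $C\log(2+r)$ of these balls. Hence
\[
\bW_p\Sigma\le1+C\int_1^\infty\bigl(r^{-n}\log(2+r)\bigr)^{\frac1{np}}dr<\infty
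\]
for all $p<1$. So the Picard theorem holds for $\Sigma$, although $|\{\Sigma=1\}|=\infty$.
\end{ex}

\begin{ex}\label{ex:2}
Fix $K$, let $s=np(n,K)$, and let $s<s'<n$. Divide the unit cube centered at $3je_1$ into cubes of side $\delta_j$. Let $E_j$ be the union of their concentric subcubes of relative measure $\theta_j$, and put $\rho_j=2^{-j}\theta_j^{-1/s}1_{E_j}$. If $\delta_j\le\theta_j^{1/s}$, then $W\rho_j\le C2^{-j}$ for the exponent $s$. So Theorem \ref{thm:suff} applies to $K$ and $\Sigma=(\sum_j\rho_j)^n$.

On the other hand, $\|\rho_j\|_{s'}=2^{-j}\theta_j^{1/s'-1/s}$ tends to infinity if $\theta_j\to0$ fast enough. Then $\bW_{s'/n}\Sigma$ is unbounded. As $\Sigma$ is locally bounded, Theorem \ref{thm:nec} shows that the Picard theorem fails for the same $\Sigma$ with the distortion constant $K(n,s'/n)$.
\end{ex}

\begin{thebibliography}{99}
\bibitem{AF} E. Acerbi and N. Fusco. Semicontinuity problems in the calculus of variations. \emph{Arch. Rational Mech. Anal.} 86, 1984.
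\bibitem{BP} M. Bonk and P. Poggi-Corradini. The Rickman--Picard theorem. \emph{Ann. Acad. Sci. Fenn. Math.} 44, 2019.
\bibitem{C1} L. Caffarelli. Interior $W^{2,p}$ estimates for solutions of the Monge--Amp\`ere equation. \emph{Ann. of Math.} 131, 1990.
\bibitem{C2} L. Caffarelli. The regularity of mappings with a convex potential. \emph{J. Amer. Math. Soc.} 5, 1992.
\bibitem{CS} A. Cianchi and S. Schwarzacher. Potential estimates for the $p$-Laplace system with data in divergence form. \emph{J. Differential Equations} 265, 2018.
\bibitem{CE} D. Cordero-Erausquin. Sur le transport de mesures p\'eriodiques. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 329, 1999.
\bibitem{DT} E. DiBenedetto and N. Trudinger. Harnack inequalities for quasi-minima of variational integrals. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1, 1984.
\bibitem{DP} D. Drasin and P. Pankka. Sharpness of Rickman's Picard theorem in all dimensions. \emph{Acta Math.} 214, 2015.
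\bibitem{EL} A. Eremenko and J. Lewis. Uniform limits of certain $A$-harmonic functions with applications to quasiregular mappings. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 16, 1991.
\bibitem{FZ} D. Faraco and X. Zhong. A short proof of the self-improving regularity of quasiregular mappings. \emph{Proc. Amer. Math. Soc.} 134, 2006.
\bibitem{FK} J. Fischer and O. Kneuss. Bi-Sobolev solutions to the prescribed Jacobian inequality in the plane with $L^p$ data. arXiv:1408.1587.
\bibitem{Ga} A. G\'asp\'ar. Solution of Laczkovich's Lipschitz mapping problem. arXiv:2610.38834.
\bibitem{GG} M. Giaquinta and E. Giusti. Quasi-minima. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1, 1984.
\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen, and O. Martio. \emph{Nonlinear potential theory of degenerate elliptic equations}. Oxford University Press, 1993.
\bibitem{IM} T. Iwaniec and G. Martin. \emph{Geometric function theory and non-linear analysis}. Oxford University Press, 2001.
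\bibitem{IS} T. Iwaniec and C. Sbordone. Quasiharmonic fields. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 18, 2001.
\bibitem{KOr} I. Kangasniemi and J. Onninen. A single-point Reshetnyak's theorem. arXiv:2202.06917.
\bibitem{KO} I. Kangasniemi and J. Onninen. Quasiregular values and Rickman's Picard theorem. arXiv:2303.17653.
\bibitem{KOl} I. Kangasniemi and J. Onninen. Linear distortion and rescaling for quasiregular values. arXiv:2404.02073.
\bibitem{KOZ} I. Kangasniemi, J. Onninen, and Y. Zhu. Values of finite distortion: Reshetnyak's theorem, the Liouville theorem, and the Lusin (N)-property. arXiv:2602.03254.
\bibitem{KZ} I. Kangasniemi and Y. Zhu. The Great Picard theorem for quasiregular values. arXiv:2610.27976.
\bibitem{KM} T. Kilpel\"ainen and J. Mal\'y. The Wiener test and potential estimates for quasilinear elliptic equations. \emph{Acta Math.} 172, 1994.
\bibitem{KLS} A. Korenovskyy, A. Lerner, and A. Stokolos. On a multidimensional form of F. Riesz's ``rising sun'' lemma. \emph{Proc. Amer. Math. Soc.} 133, 2005.
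\bibitem{Le} J. Lewis. On very weak solutions of certain elliptic systems. \emph{Comm. Partial Differential Equations} 18, 1993.
\bibitem{Mi} R. Miniowitz. Normal families of quasimeromorphic mappings. \emph{Proc. Amer. Math. Soc.} 84, 1982.
\bibitem{Ri80} S. Rickman. On the number of omitted values of entire quasiregular mappings. \emph{J. Analyse Math.} 37, 1980.
\bibitem{Ri} S. Rickman. \emph{Quasiregular mappings}. Springer, 1993.
\end{thebibliography}

\end{document}
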